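# Hardness and Exact Algorithms for Min-Sum Parallel Task Scheduling

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the pseudo-polynomial complexity of Min-Sum Parallel Task Scheduling for every fixed number $m$ of machines: Each job occupies a prescribed number of machines simultaneously, and the sum of completion times is to be minimized. In 1999, Lee and Cai asked whether the two-machine case $P2\,|\,size_j\,|\sum C_j$ is strongly NP-hard or solvable in pseudo-polynomial time. The question was posed again by Jansen and Kahler [SOFSEM'23].

We prove that, under standard assumptions, neither alternative holds. The two-machine problem has no pseudo-polynomial time algorithm and no FPTAS unless $\mathsf{FPT}=\mathsf{W}[1]$. However, it can be solved exactly in time $2^{O(\log^4 P)}$, where $P$ is the total processing time. Hence, it is not strongly NP-hard unless all of $\mathsf{NP}$ can be solved in quasi-polynomial time. The algorithm rests on a structural result: At each length threshold, an optimal schedule departs from the shortest-first order in only polylogarithmically many blocks. For every fixed $m\ge3$, we show that the problem is strongly NP-hard.

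## 1 Introduction

Many computations need several processors at once. A program whose threads communicate frequently, for example, is usually started only when all of its processors can be reserved together. When such programs share a system with sequential ones, a natural measure of service is the average time until a program finishes.

If all programs are sequential, this average is minimized by running short programs first. A program that needs the whole system complicates matters, because it has to wait for the last processor to become free. To avoid idle time in front of it, the scheduler has to balance the preceding work, and this may require running some long programs early and some short ones late. The conflict between sorting and balancing is present with as few as two processors. We study how hard it is to resolve.

**Min-Sum Parallel Task Scheduling.** An instance of this problem (MSPTS) consists of $m$ identical machines and $n$ jobs. Job $j$ has a positive integer processing time $p(j)$, also called its length, and requires $q(j)\in\{1,\dots,m\}$ machines. A schedule gives $j$ a non-negative starting time and a set of $q(j)$ machines, which it occupies without interruption for $p(j)$ time units. No machine may process two jobs at once. The cost of a schedule is the sum of the completion times, and $\mathrm{OPT}$ is the minimum cost. For fixed $m$, the problem is written $Pm\,|\,size_j\,|\sum C_j$.

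We call a job *wide* if $q(j)=m$ and *narrow* otherwise. We write $P=\sum_j p(j)$, so $n\le P$. An algorithm is pseudo-polynomial if it runs in time $P^{O(1)}$, and quasi-pseudo-polynomial if it runs in time $2^{(\log P)^{O(1)}}$. Logarithms have base 2, and $[r]=\{1,\dots,r\}$.

**Related Work.** For the makespan objective, the pseudo-polynomial complexity of scheduling parallel tasks is known. In 1989, Du and Leung [4] gave pseudo-polynomial algorithms for $m\le3$ and proved strong NP-hardness for $m\ge5$. In 2018, Henning et al. [9] proved strong NP-hardness for the remaining case $m=4$.

For the sum of completion times, the single-machine case was solved by Smith [15] in 1956. In 1994, Hoogeveen et al. [10] studied the variant in which each job names the machines it needs. They showed that it is NP-hard for two machines and strongly NP-hard for three. Four years later, Cai et al. [1] extended strong NP-hardness to two machines. These results do not carry over to MSPTS, where a narrow job may choose its machine.

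In 1999, Lee and Cai [13] showed that MSPTS is NP-hard on two machines and that its weighted version is strongly NP-hard. They left open whether the unweighted problem is strongly NP-hard or has a pseudo-polynomial algorithm. In 2001, Fishkin et al. [7] gave a polynomial time approximation scheme for every fixed $m$. More than twenty years after it was asked, Jansen and Kahler [11] highlighted the question of Lee and Cai as unresolved. We are not aware of later progress on it.

**Our Contribution.** We answer the question of Lee and Cai and classify the problem for all larger fixed $m$.

Our hardness results share one transformation, which uses wide jobs to turn the cost into a sum of variances. For $m\ge3$, it leads to a short reduction from 3-Partition. The new case here is $m=3$, since hardness for $m\ge4$ can also be derived from the makespan results [4, 9]. For $m=2$, we reduce from the Grid Tiling problem of Marx [14] and use pairs of identical jobs to carry information between distant parts of the schedule.

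Our algorithm is based on an exchange argument with two classical ingredients. The first is the comparison of two machines with one machine of double speed, due to Eastman et al. [5]. The second is the pigeonhole principle for subset sums, as used by Eisenbrand and Shmonin [6] to find sparse solutions of integer programs. We combine them to rebalance many parts of a schedule at once. In summary, we obtain:

- Strong NP-hardness of MSPTS for every fixed $m\ge3$.
- For $m=2$, no pseudo-polynomial algorithm and no FPTAS unless $\mathsf{FPT}=\mathsf{W}[1]$.
- For $m=2$, an exact algorithm with running time $2^{O(\log^4P)}$. This excludes strong NP-hardness unless $\mathsf{NP}$ has quasi-polynomial time algorithms.
- For $m=2$, a $(1+\varepsilon)$-approximation whose running time is quasi-polynomial in $n/\varepsilon$.

**Structure of the document.** Section 2 contains the transformation and both lower bounds. Section 3 contains the structural result, the algorithm and its consequences. The two sections can be read independently.

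## 2 Hardness of MSPTS for two or more machines

We first treat three or more machines. The tool developed for this case is then reused for two machines.

**Theorem 1.** *MSPTS is strongly NP-hard for every fixed $m\ge3$.*

A *base instance* is a set of $n_0$ narrow jobs of total length $P_0$ whose area $\sum_j p(j)q(j)$ equals $mT$ for an integer $T$. For a set $B$ of these jobs, let $\mu(B)$ be its optimal makespan on $m$ machines, which is an integer. By comparing areas, every partition $\mathcal B$ of the base instance into non-empty parts satisfies $\sum_{B\in\mathcal B}\mu(B)\ge T$. We call $\mathcal B$ *tight* if equality holds. Its *score* is
$$\operatorname{sc}(\mathcal B)=\sum_{B\in\mathcal B}\frac{\mu(B)^2}{|B|}.$$

**Lemma 1.** *Given a base instance and a rational number $Z$, we can construct an MSPTS instance of total length $P_0^{O(1)}$ and a threshold $Y$ such that the following holds.*

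*(a) If some tight partition has score at least $Z$, then $\mathrm{OPT}\le Y$.*

*(b) If $\mathrm{OPT}\le Y$, then some tight partition has score greater than $Z-1$.*

*The construction takes time polynomial in $P_0$ and the encoding length of $Z$.*

*Proof.* Scores are non-negative, so we may assume $Z\ge0$. Multiply all lengths by $n_0$ and $Z$ by $n_0^2$. This preserves tightness and multiplies all scores by $n_0^2$. From now on, $P_0$, $T$ and $Z$ denote the scaled values, and it suffices to prove (b) with $Z-n_0$ in place of $Z-1$.

Let $Q=P_0^2$ and $N=4P_0$. Add $N$ wide jobs of length $x$ for each $x\in[Q]$, and let $C_0$ be the optimal cost of the wide jobs alone. Set
$$Y=C_0+\frac N2\Big((2Q+1)T-Z+\frac{n_0}2\Big).$$
For a part $B$, define $F(B)=\sum_{x=1}^Q\min\{\mu(B),x|B|\}$. Let $\rho=\mu(B)/|B|\le Q$, and let $f$ be the fractional part of $\rho$. Since $\sum_{x=1}^{\lfloor\rho\rfloor}(\rho-x)=\frac12(\rho^2-\rho+f(1-f))$, we have
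$$2F(B)=(2Q+1)\mu(B)-\frac{\mu(B)^2}{|B|}-|B|f(1-f),\qquad 0\le f(1-f)\le\tfrac14.\tag{1}$$

For (a), let $\mathcal B$ be the given partition. Run the wide jobs in non-decreasing order of length. For each part $B$, insert a schedule of makespan $\mu(B)$ after the wide jobs of length at most $\mu(B)/|B|$ and before the other wide jobs. Parts inserted at the same place run one after another. The delay that a part $B$ and a wide job of length $x$ cause each other is then $\min\{\mu(B),x|B|\}$. Apart from these delays, each narrow job contributes at most $P_0$. The cost is thus at most $C_0+N\sum_BF(B)+n_0P_0$, which is at most $Y$ by (1).

For (b), take a schedule of cost at most $Y$. Let $\mathcal B$ group the narrow jobs by the number of wide jobs that precede them. A part $B$ delays every later wide job by at least $\mu(B)$. A wide job of length $x$ delays the jobs of every later part $B$ by $x|B|$ in total. So the cost is at least $C_0+N\sum_BF(B)$, and (1) gives
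$$(2Q+1)\Big(\sum_{B\in\mathcal B}\mu(B)-T\Big)\le\operatorname{sc}(\mathcal B)-Z+\tfrac34n_0.$$
The right-hand side is less than $2Q+1$, because $\operatorname{sc}(\mathcal B)\le P_0^2=Q$ and $n_0\le Q$. Hence $\mathcal B$ is tight. The left-hand side is then zero, so $\operatorname{sc}(\mathcal B)>Z-n_0$. ∎

For a multiset $X$ of numbers with mean $\bar x$, we use the unnormalized *variance*
$$\operatorname{var}(X)=\sum_{x\in X}(x-\bar x)^2=\sum_{x\in X}x^2-\frac1{|X|}\Big(\sum_{x\in X}x\Big)^2.$$
Any two members $x,x'$ of $X$ satisfy $\operatorname{var}(X)\ge(x-x')^2/2$.

*Proof of Theorem 1.* In 3-Partition, we are given positive integers $a_1,\dots,a_{3r}$ and $A$ with $\sum_i a_i=rA$ and $A/4<a_i<A/2$. Deciding whether the $a_i$ can be split into triples of sum $A$ is strongly NP-hard [8]. Let $G=4A$ and $H=1+\sum_{i=1}^r(A+iG)$. The base instance consists of

- a one-machine job of length $H+a_i$ for each $i\in[3r]$,
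- a one-machine job of length $H+iG$ for each $i\in[r]$, and
- a *large* job of length $z_i=4H+A+iG$ that requires $m-1$ machines, for each $i\in[r]$.

The one-machine jobs and the large jobs have the same total length $T$, so the area is $mT$. We apply Lemma 1 with $Z=\frac15\sum_iz_i^2$. All numbers are polynomial in $r$ and $A$.

Suppose that the triples exist. Group the $i$-th large job with the $i$-th triple and the job of length $H+iG$. This part has five jobs and makespan $z_i$. We obtain a tight partition of score $Z$.

Conversely, let $\mathcal B$ be tight with score greater than $Z-1$. For a part $B$, let $z(B)$ and $s(B)$ be the total lengths of its large jobs and its one-machine jobs. As $m\ge3$, no two large jobs can run simultaneously, so $\mu(B)\ge z(B)$. We also have $m\mu(B)\ge(m-1)z(B)+s(B)$. Summing over all parts shows that both inequalities are equalities. Thus $\mu(B)=z(B)=s(B)$.

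By comparing multiples of $H$, a part with $t$ large jobs has exactly $4t$ one-machine jobs. Therefore, $Z-\operatorname{sc}(\mathcal B)$ is one fifth of the total variance of the lengths $z_i$ within the parts. A part with two large jobs would make this difference at least $G^2/10>1$. So each part has exactly one large job. The numbers $a_i$ in a part sum to less than $2A$, and their sum is congruent to $A$ modulo $G$. Hence they sum to $A$ and form a triple. ∎

### 2.1 Applying the transformation to two machines

The proof above uses that large jobs cannot balance each other. On two machines, any narrow job can be balanced against any other, and we need a different construction.

**Theorem 2.** *Unless $\mathsf{FPT}=\mathsf{W}[1]$, MSPTS on two machines has neither a pseudo-polynomial time algorithm nor an FPTAS.*

*Proof.* For $m=2$, a partition is tight exactly if each part $B$ is *balanced*, meaning that there are signs $\sigma(j)\in\{\pm1\}$ with $\sum_{j\in B}\sigma(j)p(j)=0$. Let $\operatorname{Var}(\mathcal B)$ be the sum, over all parts, of the variance of the job lengths. The score of a tight partition is $\frac14\big(\sum_jp(j)^2-\operatorname{Var}(\mathcal B)\big)$. By Lemma 1, it thus suffices to construct a base instance and a number $V$ with two properties:

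- A yes-instance yields a tight partition with $\operatorname{Var}(\mathcal B)\le V$.
- A tight partition with $\operatorname{Var}(\mathcal B)<V+4$ exists only for a yes-instance.

We may ignore the requirement that $T$ be integral. If the total length is odd, no partition into balanced parts exists and we answer no.

We reduce from Grid Tiling. Here, we are given integers $k,\nu$ and a non-empty set $S_c\subseteq[\nu]^2$ for each *cell* $c\in[k]^2$. We have to choose a pair from each set such that the pairs of $(i,j)$ and $(i+1,j)$ agree in the first coordinate, and those of $(i,j)$ and $(i,j+1)$ agree in the second. This problem is $\mathsf W[1]$-hard with parameter $k$ [14], see also [3, Section 14.4.1].

By adding rows and columns with $S_c=[\nu]^2$, we may assume that $k\ge4$ is even. We read the indices modulo $k$, which does not change the set of solutions. The cells then form a torus with $K=2k^2$ edges, which we call *wires* and number $0,\dots,K-1$. As $k$ is even, we can give each wire $e$ a color $\chi(e)\in\{0,1,2,3\}$ such that the four wires at each cell have different colors. At cell $(i,j)$, a pair $(u,v)$ *prescribes* the label $u$ to the wires towards $(i\pm1,j)$ and the label $v$ to the other two. A solution is a choice of pairs such that each wire is prescribed the same label from both ends.

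We repeatedly use the following fact on integers, which follows by inspecting the lowest non-zero coefficient:
$$\text{if }\ \sum_{i<d}\alpha_i\beta^i\equiv0\pmod{\beta^d}\ \text{ and all }|\alpha_i|<\beta,\ \text{ then all }\alpha_i=0.\tag{2}$$

*Values.* We first encode each pair of $S_c$ by six integers with sum zero and an almost fixed sum of squares. Let
$$b=\nu^2+1,\qquad U=10^4K^2\nu b^5,\qquad W=(K\nu+1)U.$$
For a wire $e$ and a label $u\in[\nu]$, define the *wire value*
$$x(e,u)=(e\nu+u)U+u\,b^{\chi(e)}.$$
These values lie in $[U,W]$, and any two of them differ by at least $U/2$.

Fix a bijection $\iota:[\nu]^2\to[\nu^2]$. Consider a cell $c$ and a pair $s\in S_c$. Let $x_1,\dots,x_4$ be the wire values of the labels that $s$ prescribes at $c$, and let $\xi=x_1+\dots+x_4$. Let $y(c,s)$ be the smallest positive integer $y\equiv\iota(s)b^4\pmod{b^5}$ with
$$\varphi(y):=x_1^2+\dots+x_4^2+y^2+(y+\xi)^2\ge49W^2,$$
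and let $z(c,s)=-y(c,s)-\xi$. We call $x_1,\dots,x_4,y(c,s),z(c,s)$ the *six values of $s$*.

**Claim 1.** *We have $2W<y(c,s)\le-z(c,s)\le8W$. The squares of the six values of $s$ sum to a number in $[49W^2,\,49W^2+32b^5W]$. Moreover, suppose that one value for each wire at $c$, a value $y(c,s')$ and a value $z(c,s)$ sum to zero. Then they are the six values of $s$.*

*Proof.* Write $y=y(c,s)$. The function $\varphi$ is increasing on the positive numbers and $\varphi(2W)\le44W^2$, so $y>2W$. By minimality, $\varphi(y-b^5)<49W^2$. This gives $y+\xi<7W+b^5\le8W$. The bound on the squares follows from $\varphi(y)-\varphi(y-b^5)\le2b^5y+2b^5(y+\xi)\le32b^5W$.

For the last statement, let the wire values be $x(e_i,u_i')$, and let $s$ prescribe $u_i$ to $e_i$. Modulo $b^5$, the sum is $\sum_i(u_i'-u_i)b^{\chi(e_i)}+(\iota(s')-\iota(s))b^4$. By (2), we get $u_i'=u_i$ for all $i$ and $s'=s$. ∎

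*Classes and gadgets.* We use two *layers*. For each wire $e$ and each layer, there is a *class* with the values $x(e,u)$, $u\in[\nu]$. For each cell $c$, there is one class with the values $y(c,s)$ and one with the values $z(c,s)$, $s\in S_c$. These two classes are shared by the layers.

A *gadget* is a cell together with a layer. It *uses* six classes: the two classes of its cell and the four classes of the incident wires in its layer. Every class is used by exactly two gadgets. We number the gadgets $1,\dots,K$.

*Jobs.* Let $h=26K^3$ and $\beta=h+2$. We give a *tag* $\tau$ to each class $\gamma$ and to each pair $(g,a)\in[K]\times[h-1]$. The tags are the distinct powers $\beta^0,\dots,\beta^{d-1}$, where $d=3K+K(h-1)$. Their sum is less than $R=\beta^d$.

For each class $\gamma$ and each of its values $x$, we create two *twin* jobs of length
$$R(9W+x)+\tau(\gamma).$$
We call these the *pool jobs*. In addition, each gadget receives $h$ *anchor* jobs. Let $n_0$ be the total number of jobs and $D=1440K^2n_0RW$. Put $\sigma_a=1$ for $a\le h/2$ and $\sigma_a=-1$ for $a>h/2$. For $a<h$, the $a$-th anchor of gadget $g$ has length $gD+\tau(g,a)$. The last anchor has length
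$$gD+54RW+\sum_{\gamma\text{ used by }g}\tau(\gamma)+\sum_{a<h}\sigma_a\tau(g,a).$$
The *level* of an anchor of $g$ is $g$, and the level of a pool job is $0$. Each length differs from $D$ times the level by at most $55RW$.

Take the anchors of $g$ with the signs $\sigma_a$, and one job of each class used by $g$ with sign $+1$. By construction, their signed total length is $R$ times the sum of the six values. If this sum is zero, we call the set a *standard part* of $g$. Standard parts are balanced, and by Claim 1 each of them encodes a pair of $S_c$.

Let $V_g$ be the variance that a standard part of $g$ would have if its six values were replaced by $0$. This replacement does not change the total length. So if the values are $x_1,\dots,x_6$ and the tags are $\tau_1,\dots,\tau_6$, the true variance is $V_g+R^2\sum_ix_i^2+2R\sum_ix_i\tau_i$. The last term has absolute value at most $16R^2W$. By Claim 1, every standard part $B$ of $g$ satisfies
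$$\big|\operatorname{var}(B)-V_g-49R^2W^2\big|\le\Delta:=48b^5R^2W.\tag{3}$$
We set $V=\sum_gV_g+K(49R^2W^2+\Delta)$.

*From a solution to a partition.* Given a solution, form for each gadget the standard part of the pair chosen at its cell. The two gadgets that use a class need the same value, so they take one twin each. Every remaining pair of twins forms a balanced part of variance zero. By (3), $\operatorname{Var}(\mathcal B)\le V$.

*From a partition to a solution.* Let $\mathcal B$ be tight with $\operatorname{Var}(\mathcal B)<V+4$.

**Claim 2.** *$\mathcal B$ contains a standard part of every gadget.*

*Proof.* Let $\operatorname{Var}_{\mathrm{lev}}$ be the total variance of $\mathcal B$ with lengths replaced by levels. A part with $h$ jobs of level $g$ and $t$ jobs of level $0$ contributes $\frac{ht}{h+t}g^2$ to it. Let $E=\sum_g\frac{6h}{h+6}g^2\le6K^3$.

For a fixed partition, the square root of the total variance is the norm of an orthogonal projection of the vector of lengths. The triangle inequality therefore gives
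$$D\sqrt{\operatorname{Var}_{\mathrm{lev}}}\le\sqrt{V+4}+55n_0RW\qquad\text{and}\qquad\sqrt{\textstyle\sum_gV_g}\le D\sqrt E+55n_0RW.$$
Moreover, $K(49R^2W^2+\Delta)+4\le(10n_0RW)^2$. Together, these yield $\sqrt{\operatorname{Var}_{\mathrm{lev}}}\le\sqrt E+1/(12K^2)$, and so
$$\operatorname{Var}_{\mathrm{lev}}<E+\tfrac12.\tag{4}$$

For each part, fix an integer nearest to its mean level. Call a job a *stray* if its level differs from the integer of its part. Each stray contributes at least $1/4$ to $\operatorname{Var}_{\mathrm{lev}}$. By (4), there are fewer than $4E+2\le h$ strays. Hence each gadget $g$ has an anchor that is not a stray. Let $B_g$ be the part of such an anchor. All jobs of $B_g$ other than anchors of $g$ are strays.

Fix signs that balance $B_g$, and give all jobs outside $B_g$ the sign $0$. Let $\alpha_\gamma$ be the sum of the signs in class $\gamma$. For a gadget $g'$, let $\alpha_{g',a}$ be the sign of its $a$-th anchor, and let $\lambda_{g'}=-\alpha_{g',h}$. Modulo $R$, the balance equation reads
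$$\sum_\gamma\Big(\alpha_\gamma-\sum_{g'\text{ uses }\gamma}\lambda_{g'}\Big)\tau(\gamma)+\sum_{g'}\sum_{a<h}\big(\alpha_{g',a}-\sigma_a\lambda_{g'}\big)\tau(g',a)\equiv0.$$
All coefficients have absolute value at most $h+1<\beta$, so they vanish by (2). In particular, $B_g$ contains all or none of the anchors of each gadget. As there are fewer than $h$ strays, it contains all anchors of $g$ and no others.

After possibly reversing all signs, we have $\lambda_g=1$. Then the anchors have the signs $\sigma_a$, and $\alpha_\gamma=1$ for the six classes used by $g$. So $B_g$ contains at least six pool jobs. The parts $B_1,\dots,B_K$ are distinct. If one of them contained seven or more pool jobs, we would have $\operatorname{Var}_{\mathrm{lev}}\ge E+\frac{h^2}{(h+6)(h+7)}>E+\frac12$, contradicting (4). Thus $B_g$ contains exactly one job of each of the six classes, each with sign $+1$. Since it is balanced with these signs, it is a standard part. ∎

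By (3), the standard parts have total variance at least $V-2K\Delta$. Every other part consists of pool jobs and has variance less than
$$2K\Delta+4\le192K^2\nu b^5UR^2+4<R^2U^2/32.\tag{5}$$

Consider the pairs encoded by the gadgets of the first layer. Suppose that they prescribe different labels to a wire $e$, and let $u$ be one of these labels. Then exactly one of the two first-layer twins of value $x(e,u)$ is in a standard part. Let $B$ be the part containing the other twin.

Every value other than $x(e,u)$ differs from it by at least $U/2$. A job with such a value would differ from this twin in length by at least $RU/2-R\ge RU/4$. By (5), $B$ contains no such job. So $B$ consists of this twin and at most two jobs from the class of $e$ in the second layer. By (2), such a set is not balanced, which is a contradiction. Hence the pairs form a solution.

*Size.* We have $R=2^{O(k^8\log k)}$, while $W$ and $n_0$ are polynomial in $k$ and $\nu$. After applying Lemma 1, both the total length and the construction time are bounded by $2^{O(k^8\log k)}\nu^{O(1)}$. A pseudo-polynomial algorithm would therefore place Grid Tiling in $\mathsf{FPT}$. Finally, $\mathrm{OPT}$ is an integer that is at most $P^2$. An FPTAS with $\varepsilon=1/(2P^2)$ would determine it in pseudo-polynomial time. ∎

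## 3 An exact algorithm for two machines in quasi-pseudo-polynomial time

The lengths in the last reduction grow exponentially with $k$, so it does not prove strong NP-hardness. The next theorem shows that such a strengthening is unlikely to exist.

**Theorem 3.** *MSPTS on two machines can be solved optimally in time $2^{O(\log^4P)}$.*

We need two concepts to describe and analyze the algorithm.

*Blocks.* A block is either a single wide job or a *narrow block*. A narrow block is a non-empty set of narrow jobs with an assignment to the two machines and an order on each machine. Both machines process their jobs without interruption from the start of the block. For a block $B$, let $L(B)$ be its makespan, $w(B)$ its number of jobs, and $c(B)$ its cost when started at time $0$. Running a sequence of blocks one after another has cost
$$\sum_Ac(A)+\sum_{A\text{ before }A'}L(A)\,w(A').\tag{6}$$
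Any schedule becomes such a sequence if we cut it at the wide jobs and start all jobs as early as their order permits. Hence $\mathrm{OPT}$ is the minimum of (6) over all block sequences that contain each job once.

We fix an optimal block sequence for the rest of this section. Swapping adjacent blocks shows that the ratios $L(B)/w(B)$ are non-decreasing along it [15]. Likewise, within a block, each machine runs its jobs in non-decreasing order of length.

*Pseudo Jobs.* A *piece* is any triple $(L,w,c)$ of non-negative numbers. We define the cost of a sequence of pieces by (6). Besides blocks, we use two kinds of pieces. The *pseudo job* of a narrow job of length $p$ is $(p/2,\,1,\,3p/4)$. A *gap* is a piece $(L,0,0)$. These pieces appear only in intermediate stages of the analysis. A *run* is a set of consecutive pieces, and $L$ and $w$ extend to runs by summation.

The algorithm reads the jobs in order of length and keeps track of the blocks that it has begun but not finished. It proceeds as follows.

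1. Sort the narrow jobs and the wide jobs by length. Set $\kappa=\lfloor4\log(P+1)\rfloor+1$ and $M=12\kappa^3$.
2. Build a graph whose states describe partial schedules with at most $2M+1$ unfinished blocks.
3. Find a shortest path in this graph and return the corresponding schedule.

**Step 1.** To justify the choice of $M$, we show that few blocks of the optimal sequence are out of order at any given length. We begin by relating blocks to pseudo jobs.

**Lemma 2.** *Consider narrow jobs of lengths $p_1,\dots,p_r$ with signs $\sigma_1,\dots,\sigma_r\in\{\pm1\}$, and let $s_i=\sum_{i'>i}\sigma_{i'}$ for $0\le i\le r$. Let $B$ be the block that assigns the jobs to the machines by sign and keeps their order. Let $\tilde c$ be the cost of the sequence of their pseudo jobs.*

*(a) If $p_1\le\dots\le p_r$, then $c(B)\ge\tilde c$.*

*(b) Suppose that $\sum_i\sigma_i=\sum_i\sigma_ip_i=0$ and that all $|s_i|\le S$. Then $L(B)=\frac12\sum_ip_i$, and for every real $\theta$,*
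$$c(B)\le\tilde c+\big(S+\tfrac12\big)\sum_i\frac{|p_i-\theta|}2.$$

*Proof.* Job $i$ is followed by $(r-i+\sigma_is_i)/2$ jobs on its machine. Thus $c(B)=\sum_ip_i\big(1+\frac{r-i+\sigma_is_i}2\big)$, whereas $\tilde c=\sum_ip_i\big(\frac34+\frac{r-i}2\big)$. Hence
$$c(B)-\tilde c=\frac14\sum_ip_i(1+2\sigma_is_i)=\frac14\sum_ip_i\,(s_{i-1}^2-s_i^2).$$
With $p_0=0$, the last expression equals $\frac14\sum_i(p_i-p_{i-1})s_{i-1}^2$, which proves (a).

In (b), the two machines have equal loads, which gives $L(B)$. Since $s_0=s_r=0$, the coefficients $s_{i-1}^2-s_i^2$ sum to zero, so we may replace each $p_i$ by $p_i-\theta$. Each coefficient has absolute value at most $2S+1$. ∎

To *dissolve* a narrow block of the optimal sequence, we replace it by its pseudo jobs in non-decreasing order of length, followed by a gap that restores the total length $L(B)$. By Lemma 2(a), this does not increase the cost. To turn pseudo jobs back into blocks, we need signs as in Lemma 2(b). The following standard fact provides them.

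**Lemma 3.** *Let $v_1,\dots,v_\kappa$ be integer vectors of dimension at most four such that, in each coordinate, their absolute values sum to at most $P$. Then $\sum_i\alpha_iv_i=0$ for some coefficients $\alpha_i\in\{-1,0,1\}$ that are not all zero.*

*Proof.* The subset sums take at most $(P+1)^4<2^\kappa$ values. Take the difference of two subsets with the same sum. ∎

Now fix a threshold $\theta\in\{\frac12,\frac32,\dots,2P+\frac12\}$. The *excess* of a piece or run $A$ is
$$\ell(A)=L(A)-\tfrac\theta2\,w(A).$$
In particular, the pseudo job of a job of length $p$ has excess $(p-\theta)/2\ne0$. In the optimal sequence, all blocks with $\ell\le0$ precede all blocks with $\ell>0$. We call the position between them the *pivot*. A narrow block is *$\theta$-misplaced* if it lies before the pivot and contains a job longer than $\theta$, or lies after the pivot and contains a job shorter than $\theta$.

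The next lemma is the core of the analysis. Moving jobs out of misplaced blocks to the pivot gains an amount that depends on everything they pass. We show that balance can then be restored at a cost that depends only on the run they came from.

**Lemma 4.** *Let $\Gamma$ be a run of the optimal sequence on one side of the pivot, and let $\Pi$ be the run of all blocks between the pivot and $\Gamma$. If $\Gamma$ contains $\kappa$ blocks that are $\theta$-misplaced and $w(\Pi)>6\kappa^2$, then*
$$|\ell(\Pi)|<4\kappa\,|\ell(\Gamma)|.$$

*Proof.* Suppose that $|\ell(\Pi)|\ge4\kappa|\ell(\Gamma)|$. We construct a cheaper block sequence.

Let $\eta=1$ if $\Gamma$ lies after the pivot, and $\eta=-1$ otherwise. Call a piece $A$ *wrong* if $\eta\ell(A)<0$, and *proper* otherwise. A narrow job inherits this property from its pseudo job. All blocks of $\Pi$ and $\Gamma$ are proper, and each misplaced block of $\Gamma$ contains a wrong job. By (6), moving a piece $X$ towards the pivot past its neighbor $A$ changes the cost by
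$$\eta\big(L(X)w(A)-L(A)w(X)\big)=\eta\big(\ell(X)w(A)-\ell(A)w(X)\big).\tag{7}$$
For a move away from the pivot, the sign is reversed.

*Choosing signs within a block.* Consider one of the $\kappa$ misplaced blocks, with its jobs in the order used for dissolving it. Group its proper jobs into consecutive pairs, leaving at most one job unpaired. As long as $\kappa$ pairs are unmarked, apply Lemma 3 to the length differences of $\kappa$ such pairs and mark those with a non-zero coefficient. Give the two jobs of each newly marked pair opposite signs, according to the coefficient, so that the signed lengths of these pairs sum to zero.

When this process stops, we call the marked jobs the *body* of the block and the other proper jobs its *remainder*. The body satisfies the conditions of Lemma 2(b) with $S=1$. The remainder has at most $2\kappa-1$ jobs. Give all jobs of the remainder the sign $+1$, and give the wrong jobs alternating signs.

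*Choosing blocks.* Associate with each of the $\kappa$ blocks the vector
$$\Big(\sum_{j\text{ wrong}}\sigma(j),\ \ \sum_{j\text{ wrong}}\sigma(j)p(j),\ \ \sum_{j\text{ in remainder}}1,\ \ \sum_{j\text{ in remainder}}p(j)\Big).$$
Apply Lemma 3 to these vectors and *select* the blocks with a non-zero coefficient. Let $t$ be their number, so $1\le t\le\kappa$. In each selected block, multiply the signs of the wrong jobs and of the remainder by the coefficient.

List the wrong jobs of all selected blocks, block by block. This list satisfies the conditions of Lemma 2(b) with $S=t$, because the signs alternate within each block. The list of all remainders of selected blocks satisfies them with $S=(2\kappa-1)t$.

*Rearranging the sequence.* We perform four operations.

(i) Dissolve the selected blocks. The cost does not increase. Let $\Lambda>0$ be the sum of $|\ell|$ over the wrong pieces now in $\Gamma$. These may include gaps if $\eta=-1$. Dissolving preserves $\ell(\Gamma)$, so the sum of $|\ell|$ over the proper pieces of $\Gamma$ is $|\ell(\Gamma)|+\Lambda$.

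(ii) Move the wrong pieces of $\Gamma$ to the pivot, keeping their relative order. They pass only proper pieces. By (7), each time a wrong piece $X$ passes a proper piece $A$, the cost drops by $|\ell(X)|w(A)+|\ell(A)|w(X)$. Every moved piece passes all of $\Pi$, and at least $t$ of them are pseudo jobs. So the cost drops by at least
$$\Lambda\,w(\Pi)+t\,|\ell(\Pi)|.$$

(iii) Move the remainders to the end of $\Gamma$ that faces away from the pivot, keeping their relative order. When such a pseudo job $X$ passes a piece $A$, both are proper, and the cost changes by $|\ell(A)|-|\ell(X)|w(A)\le|\ell(A)|$. Fewer than $2\kappa t$ pseudo jobs move, so the cost rises by at most
$$2\kappa t\,\big(|\ell(\Gamma)|+\Lambda\big).$$

(iv) Delete the gaps, which does not increase the cost. The wrong jobs now form one run, the remainders form one run, and so does each body. Replace each of these runs, if non-empty, by the block from Lemma 2(b). This preserves $L$ and $w$ of the run, so only its internal cost changes. In all cases $S+\frac12\le2\kappa t$, and the sum of $|\ell|$ over all pseudo jobs is at most $|\ell(\Gamma)|+2\Lambda$. So the cost rises by at most
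$$2\kappa t\,\big(|\ell(\Gamma)|+2\Lambda\big).$$

The result is again a block sequence that contains each job once. In total, the cost has changed by at most
$$t\,\big(4\kappa|\ell(\Gamma)|-|\ell(\Pi)|\big)+\Lambda\,\big(6\kappa t-w(\Pi)\big)<0.$$
This contradicts optimality. ∎

**Lemma 5.** *For every threshold $\theta$, at most $M$ blocks of the optimal sequence are $\theta$-misplaced.*

*Proof.* Consider one side of the pivot. Starting at the pivot, cut it into runs $\Gamma_1,\dots,\Gamma_r$ with exactly $\kappa$ misplaced blocks each, followed by a rest with fewer than $\kappa$ of them. Let $g_i=|\ell(\Gamma_1)|+\dots+|\ell(\Gamma_i)|$. These numbers are multiples of $1/4$, and they are at most $\max\{P,\theta n/2\}\le2P^2$.

For $i\ge6\kappa+2$, the runs $\Gamma_1,\dots,\Gamma_{i-1}$ contain more than $6\kappa^2$ jobs. Lemma 4 then gives $g_i>(1+\frac1{4\kappa})g_{i-1}$. In particular, $g_{6\kappa+2}\ge1/4$, and from there on $g_i$ at least doubles every $4\kappa$ steps. If $r\ge4\kappa^2+6\kappa+2$, we would get $g_r\ge2^\kappa/4>(P+1)^4/4>2P^2$, which is impossible.

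As $\kappa\ge5$, it follows that $r+1\le6\kappa^2$. So each side of the pivot has at most $6\kappa^3$ misplaced blocks. ∎

**Step 2.** We describe an unfinished narrow block by a *record*. It consists of a starting time $s$, a length $L\ge1$, the current loads $x_1,x_2$ of the two machines, and a flag that says whether the block has been *placed*. A *state* consists of

- the numbers of narrow jobs and of wide jobs read so far,
- the time $T$ up to which blocks have been placed, and
- a list of at most $2M+1$ records.

All numbers are integers in $\{0,\dots,P\}$. The following transitions are allowed whenever they lead to a state.

| Transition | Effect | Cost |
|---|---|---|
| Open | Add an unplaced record with any $s$ and $L$, and with $x_1=x_2=0$. | $0$ |
| Assign | Read the next narrow job $j$. Choose a record and a machine $i$ with $x_i+p(j)\le L$, and add $p(j)$ to $x_i$. | $s$ plus the new $x_i$ |
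| Place | Flag an unplaced record with $s=T$ as placed, and add its $L$ to $T$. | $0$ |
| Wide | Read the next wide job $j$, and add $p(j)$ to $T$. | the new $T$ |
| Close | Delete a placed record. | $0$ |

Jobs may be assigned to a record both before and after it is placed. In the initial state, all numbers are zero and there are no records. A state is *final* if all jobs have been read and there are no records.

**Step 3.** We compute a shortest path from the initial state to a final state. The next lemma shows that this solves the problem.

**Lemma 6.** *Every path from the initial state to a final state yields a schedule of the same cost. One such path has cost $\mathrm{OPT}$.*

*Proof.* On such a path, every record is eventually closed, so it is placed exactly once. Each Place or Wide transition reserves the next interval of time. Hence the intervals $[s,s+L)$ of the records and the intervals of the wide jobs are pairwise disjoint. The jobs assigned to a record fit into its interval without overlap. Each job is charged its completion time, which proves the first statement.

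For the second statement, define the *stage* of a block $B$ of the optimal sequence as the integer $\pi$ with $\pi-\frac12<2L(B)/w(B)\le\pi+\frac12$. Stages lie in $[2P]$ and are non-decreasing along the sequence. A block lies before the pivot of $\theta$ exactly if its stage is less than $\theta$. The *dates* of a narrow block are its stage and the lengths of its jobs. We call a narrow block *local* if all its dates are equal, and *spread* otherwise.

We build the path in rounds $\pi=1,\dots,2P$. Each record is opened with the true starting time and length of its block. Round $\pi$ consists of the following transitions.

1. Open the spread blocks whose smallest date is $\pi$.
2. Assign the jobs of length $\pi$ that belong to spread blocks.
3. Go through the blocks of stage $\pi$ in their order. For a wide job, use Wide. For a spread block, use Place. For a local block, open it, assign its jobs, place it and close it.
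4. Close the spread blocks whose largest date is $\pi$.

Both the narrow jobs and the wide jobs are read in non-decreasing order of length, and identical jobs are interchangeable. The blocks are placed in their true order, and each machine of a block receives its jobs in non-decreasing order of length. So the total cost is $\mathrm{OPT}$.

It remains to count the records. Suppose that a spread block has a record in round $\pi$. Then $\pi$ lies between its smallest and its largest date, and these two differ. So the block has dates on both sides of $\theta$ for some $\theta\in\{\pi-\frac12,\pi+\frac12\}$. Its stage lies on one side of $\theta$, and the length of one of its jobs lies on the other. Hence it is $\theta$-misplaced. By Lemma 5, there are at most $2M$ such blocks. At most one local block has a record at any time, so $2M+1$ records suffice. ∎

**Running time:** A state consists of $O(M)=O(\log^3P)$ numbers from $\{0,\dots,P\}$, so there are $2^{O(\log^4P)}$ states. All costs are non-negative, and a shortest path can be found in time polynomial in the number of states [2]. Together with Lemma 6, this proves Theorem 3. ∎

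The algorithm has three direct consequences.

**Corollary 4.** *MSPTS on two machines is not strongly NP-hard, unless every problem in $\mathsf{NP}$ can be solved in time $2^{O(\log^4N)}$ on inputs of size $N$.*

*Proof.* Strong NP-hardness provides a polynomial time reduction to instances with $P\le N^{O(1)}$. Apply Theorem 3 to these instances. ∎

**Corollary 5.** *For $0<\varepsilon\le\frac12$, MSPTS on two machines has a $(1+\varepsilon)$-approximation with running time $2^{O(\log^4(n/\varepsilon))}$ plus a polynomial in the input size.*

*Proof.* Let $p_{\max}$ be the largest length, and round all lengths up to multiples of $\delta=\varepsilon p_{\max}/n^2$. In a fixed block sequence, each completion time grows by at most $n\delta$. So the optimum grows by at most $\varepsilon p_{\max}\le\varepsilon\,\mathrm{OPT}$. In units of $\delta$, the total length is at most $n^3/\varepsilon+n$. Solve this instance with Theorem 3, and use the resulting starting times and machines for the original jobs. ∎

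The results also apply when jobs draw on a shared resource instead of individual machines, as in Demand Strip Packing.

**Corollary 6.** *Theorems 1, 2 and 3 remain true if a schedule consists only of starting times such that the jobs running at any time have total demand $\sum q(j)\le m$.*

*Proof.* Jansen, Rau and Tutas [12, proof of Theorem 1] show that any such starting times can be completed, in polynomial time, to a schedule on $m$ machines. The converse is immediate, and completion times are unchanged in both directions. ∎

## 4 Conclusion

We have classified the pseudo-polynomial complexity of MSPTS for every fixed number of machines. From three machines on, the problem is strongly NP-hard. The two-machine problem of Lee and Cai lies between the two usual outcomes. With unary input, it can be solved in quasi-polynomial time, but not in polynomial time unless $\mathsf{FPT}=\mathsf{W}[1]$. Under the same assumption, the approximation scheme of Fishkin et al. [7] cannot be improved to an FPTAS for any $m\ge2$.

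The best exponent for two machines remains open. Lemma 5 loses one logarithmic factor for the number of blocks in a run, one for the size of the remainders, and one for the range of the excess. Saving any of them would directly speed up the algorithm.

It would also be interesting to know whether the algorithm extends to moldable jobs, which may run on either one or two machines with different processing times. Lemma 5 still holds once the number of machines is fixed for each job. The difficulty is that the narrow jobs and the wide jobs can then no longer be read from two separate sorted lists.
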